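# Sharp bounds on the baryon asymmetry in neutrino mass models with and without $\theta_{13}$

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine how much baryon asymmetry the lightest right-handed neutrino can produce when the Dirac neutrino masses are hierarchical. Maximising over all CP phases replaces the mass $m_{\max}-m_{\min}$ of the Davidson–Ibarra bound by the sharp value

$$\mu_*=\min_k\frac{\sum_i m_i\,|m_i^2-m_k^2|\,|U_{ei}|^2}{\sum_i m_i^2|U_{ei}|^2}.$$

We also prove explicit error bounds at finite Dirac hierarchy, using the full one-loop function. The largest value of $\mu_*$ is about 35 meV for normal hierarchy, 5.3 meV without $\theta_{13}$, and 0.9 meV for inverted hierarchy. The Davidson–Ibarra bound allows 50 meV in each case.

We apply the result to inflaton decay with the diagonal Dirac textures (4,2), (6,2) and (8,4). The gravitino condition $T_R\le10^7$ GeV excludes inverted hierarchy for all three textures and all phases. For the charged-lepton texture (6,2) it requires $m_1<11$ meV in the Standard Model and $m_1<19$ meV in its supersymmetric extension. Solutions exist at 10 and 17 meV respectively.

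## 1 Introduction

Reactor experiments have established that $\theta_{13}$ is nonzero [1], and the three moduli $|U_{ei}|$ are now accurately known. It is natural to ask what they imply for the baryon asymmetry of the Universe, $Y_B=8.7\times10^{-11}$. Leptogenesis [2] relates the two, since the heavy seesaw neutrinos that give mass to the light ones also meet Sakharov's conditions when they decay.

Thermal production of hierarchical heavy neutrinos ordinarily needs a reheating temperature $T_R\gtrsim10^9$ GeV, whereas gravitino production can restrict it to $T_R\lesssim10^7$ GeV. Production in inflaton decay [3] avoids this conflict. Its standard limit, $T_R\gtrsim10^6$ GeV, comes from the Davidson–Ibarra (DI) bound on the CP asymmetry [4]; see [5] for a recent study. That bound does not involve the mixing angles and scarcely distinguishes the mass orderings.

Francis [6], following [7], compared selected light mass matrices for three diagonal Dirac textures and chosen values of the phases. The comparison favoured normal hierarchy with nonzero $\theta_{13}$ and the charged-lepton texture. Such examples cannot exclude a model, because other phases might do better.

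For hierarchical Dirac masses, the leading-order asymmetry was derived by Davidson and Ibarra [8]; related expressions and the level crossings appear in [9]. The closest result to ours is that of Davidson [10], who estimated the asymmetry reachable by choosing the phases and identified the mixings that approach the DI bound. A suppression for inverted hierarchy was noticed in particular models [11], and the exact maximum with two heavy neutrinos is given in [12]. Hambye et al. [13] showed that finite heavy mass ratios can invalidate the DI bound, so these corrections must be controlled in any exclusion. Decays of the second heavy neutrino, a different scenario, are studied in [14, 15].

The present paper adds two results: the exact maximum over the phases, and error bounds that assume nothing about the heavy spectrum. Together they turn the comparison of [6] into a classification.

Section 2 specifies the models and Section 3 gives the two theorems. Sections 4 and 5 treat the cases without and with $\theta_{13}$, and Section 6 concludes. The longer proof and the constants are in the appendices. All numbers are evaluations of closed formulae.

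## 2 Methodology and classification of the models

We use the tree-level type-I seesaw with three singlets. Absorbing its overall sign,

$$m\equiv m_{LL}=m_{LR}M_{RR}^{-1}m_{LR}^T=U\,{\rm diag}(m_1,m_2,m_3)\,U^T .\tag{1}$$

We work in the basis where $m_{LR}=D={\rm diag}(d_1,d_2,d_3)$, with $0<d_1<d_2\le d_3$, and put $r=d_1/d_2$. The first basis vector is denoted by $e$. The theorems hold for any Dirac matrix written in this basis.

In the models of [6] this is also the charged-lepton basis, so $U$ is the PMNS matrix, and

$$D={\rm diag}(\lambda^p,\lambda^q,1)\,v,\qquad \lambda=0.3,\quad v=174\ {\rm GeV}.$$

The down-quark texture $(p,q)=(4,2)$ has $r=\lambda^2$. The charged-lepton texture (6,2) and the up-quark texture (8,4) have $r=\lambda^4$.

Define

$$P_i=|U_{ei}|^2,\qquad a_i=m_iP_i,\qquad m_{ee}=\sum_im_iU_{ei}^2,\qquad m_\beta^2=\sum_im_i^2P_i ,$$

together with $\bar m=\max_i m_i$ and $m_{\rm atm}^2=m_{\max}^2-m_{\min}^2$. Our inputs, rounded from [16], are

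$$\Delta m^2_{21}=75\ {\rm meV}^2,\qquad m_{\rm atm}=50\ {\rm meV},\qquad P=(0.675,\ 0.303,\ 0.022).\tag{2}$$

Without $\theta_{13}$ we take $P=(0.69,0.31,0)$.

We consider normal (NH) and inverted (IH) ordering with lightest mass up to 72 meV, so that $\bar m\le88$ meV. This includes every spectrum with $\sum m_i\le0.23$ eV, the limit used in [6]. The angle $\theta_{23}$ and all three phases are arbitrary. A massless neutrino corresponds to $1/M_3=0$.

The heavy masses $M_1\le M_2\le M_3$ follow from the Takagi decomposition

$$A\equiv D^{-1}mD^{-1}=\sum_j\frac{u_ju_j^T}{M_j},\qquad u_i^\dagger u_j=\delta_{ij}.\tag{3}$$

The vector $h_j=Du_j$ is the Dirac mass column of $N_j$, and $m=\sum_jh_jh_j^T/M_j$.

## 3 Leptogenesis

The one-loop, flavour-summed CP asymmetry of $N_1$ is [17]

$$\epsilon_1=-\frac{3\sigma M_1}{16\pi v^2}\,m_{CP},\qquad m_{CP}=\sum_{j=2,3}\xi\!\left(\frac{M_1^2}{M_j^2}\right)\frac{{\rm Im}\,(h_1^\dagger h_j)^2}{M_j|h_1|^2},\tag{4}$$

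where

$$\xi(t)=\frac23\left[\frac1{1-t}+\int_0^1\frac{w(s)\,ds}{1+ts}\right].$$

In the Standard Model (SM), $\sigma=1$ and $w=1-s$. In the MSSM, $w=1/2$ and $\sigma=2/\sin^2\beta$, which we set to 2. In both cases the integral lies between $1/2-t/4$ and $1/2$, so

$$0\le\xi(t)-1\le\frac23\,\frac t{1-t}\qquad(0\le t<1).\tag{5}$$

In the non-thermal scenario of [6], an inflaton of mass $M_\phi>2M_1$ decays into $N_1$ pairs and $T_R\le0.01M_1$. Washout is then absent, so only the flavour-summed asymmetry matters. The yield is [3]

$$Y_B=\frac32\,C\,{\rm Br}\,\frac{T_R}{M_\phi}|\epsilon_1|,$$

with $C=28/79$ (SM) or $8/23$ (MSSM). It follows that

$$T_R\ge\frac{64\pi v^2Y_B}{9\sigma C\,|m_{CP}|}=\frac{\rm meV}{|m_{CP}|}\times\begin{cases}1.66\times10^8\ {\rm GeV}&\text{(SM)},\\ 8.46\times10^7\ {\rm GeV}&\text{(MSSM)}.\end{cases}\tag{6}$$

Equality is approached for ${\rm Br}=1$ and $M_\phi\to2M_1$. Thus $T_R\le10^7$ GeV needs $|m_{CP}|\ge16.6$ meV in the SM and $|m_{CP}|\ge8.46$ meV in the MSSM.

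For $r\to0$ with $m_{ee}\ne0$, one has $M_1\simeq d_1^2/|m_{ee}|$, and $m_{CP}$ tends to the expression of [8, 10],

$$m_{CP}^{(0)}=-\frac{{\rm Im}\left[m_{ee}^*\sum_im_i^3U_{ei}^2\right]}{|m_{ee}|\,m_\beta^2}.\tag{7}$$

**Theorem 1.** *For fixed $m_i$ and $P_i$, the supremum of $|m^{(0)}_{CP}|$ over the Majorana phases is*

$$\mu_*=\frac1{m_\beta^2}\min_k\sum_ia_i\,|m_i^2-m_k^2| .\tag{8}$$

*A minimising index is any $k$ for which $s_k=\sum_ia_i\,{\rm sgn}(m_i-m_k)$ satisfies $|s_k|\le a_k$. If $|s_k|<a_k$, the supremum is attained with either sign of $m_{CP}^{(0)}$, at $|m_{ee}|=\sqrt{a_k^2-s_k^2}$.*

*Proof.* Put $\zeta_i=m_iU_{ei}^2\,m_{ee}^*/|m_{ee}|$. As the Majorana phases vary, the $\zeta_i$ run over all triples with $|\zeta_i|=a_i$ and $\sum_i\zeta_i$ real and positive. Since $\sum_i{\rm Im}\,\zeta_i=0$, for every real $c$ we have

$$m_\beta^2\,|m^{(0)}_{CP}|=\Big|\sum_i(m_i^2-c)\,{\rm Im}\,\zeta_i\Big|\le\sum_ia_i|m_i^2-c|.\tag{9}$$

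The choices $c=m_k^2$ give the upper bound.

Order the states by mass, and take the first $k$ at which the cumulative sum of the $a_i$ reaches half their total. This index has $|s_k|\le a_k$. For any index with that property, choose

$$\zeta_i={\rm i}\,a_i\,{\rm sgn}(m_i-m_k)\quad(i\neq k),\qquad \zeta_k=\sqrt{a_k^2-s_k^2}-{\rm i}\,s_k .$$

The sum is $\sqrt{a_k^2-s_k^2}$, and (9) is an equality at $c=m_k^2$. Complex conjugation reverses the sign of $m^{(0)}_{CP}$.

If $|s_k|=a_k$, multiply all the imaginary parts by a number just below one and take the real parts non-negative. The sum is then positive, and the bound is approached. ∎

The result does not depend on $\theta_{23}$ or $\delta$, and it is never weaker than the DI bound. Indeed, $c=m_{\min}m_{\max}$ gives $|m_i^2-c|\le(m_{\max}-m_{\min})m_i$, and then (9) yields $\mu_*\le m_{\max}-m_{\min}$.

To treat finite $r$, define $\alpha=m_\beta/|m_{ee}|$, $\gamma=\bar m/|m_{ee}|$ and

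$$\chi=\frac{r^2\gamma}{1-r^2\gamma},\qquad \kappa=r^2(\gamma+\alpha^2),\qquad \psi=2r^2\alpha^2(1+\chi)(2+\chi),$$

$$\Lambda=\frac23\,\frac{\kappa r^2}{1-\kappa^2}\,\bar m\left[(1+\chi)\alpha^{3/2}+\sqrt{2\gamma}\right]^2 .\tag{10}$$

**Theorem 2.** *If $r^2\gamma<1/2$ and $\kappa<1$, then*

$$\frac{M_1}{M_2}\le\kappa,\qquad \frac{d_1^2}{(1+\psi/2)|m_{ee}|}\le M_1\le\frac{d_1^2}{|m_{ee}|},$$

*and the full one-loop quantity (4) satisfies*

$$|m_{CP}|\le\left(\frac{\sqrt{\mu_*}+\chi\sqrt{m_{\rm atm}}}{1-\chi}\right)^2+\Lambda,\tag{11}$$

$$|m_{CP}|\ge\frac{|m^{(0)}_{CP}|-\psi\mu_*-2\chi\sqrt{\mu_*m_{\rm atm}}-\chi^2m_{\rm atm}}{(1+\chi)^2}-\Lambda .\tag{12}$$

The proof is in Appendix A. The corrections are $O(r^2)$ and uniform in $d_3$, even where $N_2$ and $N_3$ become degenerate. The hierarchy between $M_1$ and $M_2$ is a conclusion of the theorem, so resonant enhancement cannot evade (11).

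## 4 Analysis and results without $\theta_{13}$

For $P_3=0$ the atmospheric splitting drops out of (8):

$$\mu_*=\Delta m^2_{21}\,\frac{\min(m_1c_{12}^2,\ m_2s_{12}^2)}{m_1^2c_{12}^2+m_2^2s_{12}^2}.\tag{13}$$

The two branches meet at $m_1^2=\Delta m_{21}^2s_{12}^4/\cos2\theta_{12}$.

Below this point, $\mu_*$ is proportional to $m_1/(m_1^2+\Delta m^2_{21}s_{12}^2)$. It increases up to the meeting point because $s_{12}^2\le1/3$. Above it, $\mu_*$ is proportional to $m_2/(m_2^2-\Delta m_{21}^2c_{12}^2)$, which decreases. At the meeting point $\mu_*=m_2-m_1$. Therefore

$$\max_{m_1}\mu_*=\sqrt{\Delta m^2_{21}\cos2\theta_{12}}=5.34\ {\rm meV}.\tag{14}$$

This covers both orderings and all $\mu$–$\tau$ symmetric matrices with $\theta_{13}=0$. It lies below both thresholds that follow from (6).

For the textures (6,2) and (8,4), Theorem 2 gives $|m_{CP}|\le6.1$ meV whenever $|m_{ee}|\ge0.5$ meV (Appendix B). Hence

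$$T_R\ge2.7\times10^7\ {\rm GeV\ (SM)},\qquad T_R\ge1.3\times10^7\ {\rm GeV\ (MSSM)}.$$

These models can therefore satisfy the gravitino condition only in the region $|m_{ee}|<0.5$ meV, which surrounds the level crossing found in [9].

## 5 Analysis and results with $\theta_{13}$

With the inputs (2) and all masses in meV, Theorem 1 gives

$$\mu_*^{\rm NH}=\frac{\min\{50.625\,m_1+53.35\,m_3,\ \ 22.725\,m_2+55\,m_3\}}{m_1^2+77.725},\tag{15}$$

$$\mu_*^{\rm IH}=\frac{22.725\,m_2+53.35\,m_3}{m_3^2+2394.375}.\tag{16}$$

In (15) the first entry applies for $m_1\lesssim6.5$ meV and the second above it. In (16) the minimising index is $k=1$, because $a_1>a_2+a_3$.

Global limits follow from two tangent-line inequalities. Inserting $m_3\le50+m_1^2/100$ in the first entry of (15), and $m_2\le(m_2^2+62^2)/124$ in (16), gives

$$\mu_*^{\rm NH}\le34.6\ {\rm meV},\qquad\mu_*^{\rm IH}\le0.91\ {\rm meV}.\tag{17}$$

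In each case the inequality reduces to a quadratic with negative discriminant.

Table 1 gives representative values. For comparison, the estimate in Eq. (26) of [10] corresponds to 25 meV in the first row.

| Spectrum | DI bound | $\mu_*$ | $T_R^{\min}$ (SM) | $T_R^{\min}$ (MSSM) |
|---|---|---|---|---|
| NH, $m_1=0$ | 50 | 34.3 | $4.8\times10^6$ | $2.5\times10^6$ |
| NH, $m_1=10$ | 41 | 17.5 | $9.5\times10^6$ | $4.8\times10^6$ |
| NH, $m_1=30$ | 28 | 4.0 | $4.1\times10^7$ | $2.1\times10^7$ |
| NH, $\theta_{13}=0$, best $m_1$ | 46 | 5.3 | $3.1\times10^7$ | $1.6\times10^7$ |
| IH, $m_3=0$ | 50 | 0.47 | $3.5\times10^8$ | $1.8\times10^8$ |
| IH, $m_3=37$ | 25 | 0.90 | $1.8\times10^8$ | $9.4\times10^7$ |

*Table 1. Sharp bounds in the limit $r\to0$. Masses are in meV and temperatures in GeV.*

**Inverted hierarchy.** Here $|m_{ee}|\ge a_1-a_2-a_3>0.339\,\bar m$, so Theorem 2 applies for every choice of phases. For (6,2) and (8,4) it gives $|m_{CP}|\le0.92$ meV, and thus

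$$T_R\ge1.8\times10^8\ {\rm GeV\ (SM)},\qquad T_R\ge9.1\times10^7\ {\rm GeV\ (MSSM)}.$$

For (4,2) it gives $|m_{CP}|\le4.0$ meV. The corresponding limits are $4.1\times10^7$ GeV and $2.1\times10^7$ GeV. All three textures violate the gravitino condition.

In the limit $r\to0$, the conclusion also survives a rotation of $e$ away from $\nu_e$ by up to the Cabibbo angle, $13^\circ$, provided the rotated $m_{ee}$ is nonzero. Such a rotation leaves $P_2\le0.525$ and $P_3\le0.135$. Taking $k=1$ in (8),

$$\mu_*\le\frac{75(0.525)\,m_2+2425(0.135)\,m_3}{m_3^2+2097}\le0.94+3.58<4.6\ {\rm meV}.$$

**Normal hierarchy.** For (6,2) and (8,4), Theorem 2 gives $|m_{CP}|\le16.0$ meV when $m_1\ge11$ meV, and $|m_{CP}|\le7.9$ meV when $m_1\ge19$ meV. Hence $T_R\le10^7$ GeV requires

$$\begin{aligned}&m_1<11\ {\rm meV},&&\textstyle\sum m_i<77\ {\rm meV},&&|m_{ee}|<13\ {\rm meV}&&\text{(SM)},\\ &m_1<19\ {\rm meV},&&\textstyle\sum m_i<94\ {\rm meV},&&|m_{ee}|<21\ {\rm meV}&&\text{(MSSM)}.\end{aligned}\tag{18}$$

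The DI bound alone would allow a lightest mass up to 67 meV (SM) or about 140 meV (MSSM), in either ordering. For (4,2), where $r$ is larger, we obtain the weaker condition $m_1<45$ meV.

The limits (18) on $m_1$ are nearly optimal for the texture (6,2). Take the phases of Theorem 1 and apply (12).

| $m_1$ | $\lvert m_{ee}\rvert$ | $\alpha$ | $\gamma$ | $\lvert m_{CP}\rvert\ge$ | $M_1$ (GeV) |
|---|---|---|---|---|---|
| 0 | 2.38 | 3.70 | 21.0 | 33.9 | $6.7\times10^9$ |
| 10 | 4.39 | 3.04 | 11.6 | 17.3 | $3.7\times10^9$ |
| 17 | 9.14 | 2.10 | 5.8 | 9.0 | $1.8\times10^9$ |

*Table 2. Explicit solutions for the texture (6,2). Light masses are in meV.*

In each row $0.01M_1>10^7$ GeV, so the no-washout condition holds. The first row gives the observed asymmetry at $T_R=4.9\times10^6$ GeV (SM) or $2.5\times10^6$ GeV (MSSM), with $M_\phi\simeq1.4\times10^{10}$ GeV. The second row works below $10^7$ GeV in the SM, and the third does so in the MSSM. The lower end of the window quoted for this texture in [6], $8\times10^3$ GeV, is not reached by any point in the regime of Table 1.

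The texture (8,4) is further restricted by $T_R\le0.01M_1$. At leading order in $r$, combining this with (6) and (17) forces $|m_{ee}|\lesssim0.3$ meV (SM) or $0.5$ meV (MSSM).

**Thermal production.** The same quantity $\mu_*$ maximises the single-flavour estimate used in [6],

$$\eta_{1B}=10^{-2}\,\frac{m_{\rm eq}|\epsilon_1|}{\tilde m_1},\qquad m_{\rm eq}=1.1\ {\rm meV}.$$

For $r\to0$, $\tilde m_1=|h_1|^2/M_1$ tends to $m_\beta^2/|m_{ee}|$. The factor $|m_{ee}|$ then cancels, and in the SM

$$\sup\eta_{1B}=10^{-2}\,\frac3{16\pi}\,\frac{d_1^2}{v^2}\,\frac{m_{\rm eq}\,\mu_*}{m_\beta^2}.\tag{19}$$

This is at most $3.0\times10^{-4}\lambda^{2p}$ for NH and $2.5\times10^{-7}\lambda^{2p}$ for IH. Within this approximation, only NH with the texture (4,2) reaches the observed $\eta_B\simeq6\times10^{-10}$.

## 6 Summary and conclusions

For hierarchical Dirac masses, the largest CP asymmetry of $N_1$ is given by (8) in terms of the light masses and the moduli $|U_{ei}|$. Theorem 2 controls the corrections at finite hierarchy.

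The measured $\theta_{13}$ raises the maximum from 5.3 meV to about 35 meV, which brings normal hierarchy within the gravitino condition. For inverted hierarchy the maximum lies a factor of about 100 below the DI bound at $m_3=0$. The preference found in [6] thus becomes a necessary condition for all phases, accompanied by the testable limits (18).

The input masses should be understood at the leptogenesis scale. A common rescaling of them, as produced approximately by running, rescales $m_{CP}$ by the same factor. This shifts the thresholds in (18), but the exclusion of IH has a margin of at least nine for (6,2) and (8,4), and two for (4,2).

Our results concern the flavour-summed asymmetry of $N_1$. They do not cover inflaton decay into $N_2$ or $N_3$, flavoured thermal leptogenesis, or the maximum near the crossing $m_{ee}=0$. That crossing does not affect (18) or the exclusion of IH for the diagonal textures, since it cannot occur in the excluded regions.

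## Appendix A: Proof of Theorem 2

Let $\perp$ denote the components orthogonal to $e$, and let $\|\cdot\|$ be the operator norm. Then $\|m\|=\bar m$ and $|me|=m_\beta$. Put $\omega=r^2\alpha(1+\chi)$, which satisfies

$$\omega=r^2(\alpha+\gamma\omega),\qquad\omega\bar m=\chi m_\beta .$$

For $x_j=D^{-1}u_j^*$, Eq. (3) gives

$$mx_j=\frac{h_j}{M_j}=\frac{D^2x_j^*}{M_j},\qquad x_j^Tmx_j=\frac1{M_j}.\tag{A1}$$

We write $x=x_1$.

**Heavy masses.** Since $1/M_1=\|A\|\ge|A_{11}|$, we have $M_1\le d_1^2/|m_{ee}|$.

The matrix $m'=m-(me)(me)^T/m_{ee}$ has vanishing first row and column, and $\|m'\|\le|m_{ee}|(\gamma+\alpha^2)$. The matrix $A$ differs from $D^{-1}m'D^{-1}$ by a matrix of rank one. Its second singular value therefore obeys $1/M_2\le\|m'\|/d_2^2$, which gives $M_1/M_2\le\kappa$.

**Direction of $N_1$.** The $\perp$ components of (A1) give

$$|x_\perp|\le\frac{M_1}{d_2^2}\,|(mx)_\perp|\le r^2\big(\alpha|x_e|+\gamma|x_\perp|\big).$$

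Hence $x=x_e(e+z)$, with $z\perp e$ and $|z|\le\omega$. Using also $u_1=M_1D^{-1}mx$ and $|x_e|\le1/d_1$,

$$|u_{1\perp}|\le\frac{M_1}{d_2}\,(m_\beta+\bar m\omega)\,|x_e|\le\frac\omega r .\tag{A2}$$

**Loop function.** Let $m_{\rm op}$ denote the sum in (4) with $\xi$ replaced by 1. By (5) and the Cauchy–Schwarz inequality,

$$|m_{CP}-m_{\rm op}|\le\frac23\,\frac{\kappa}{1-\kappa^2}\,M_1\sum_{j=2,3}\frac{|h_j|^2}{M_j^2}.$$

From (A1),

$$\frac{|h_j|}{M_j}=|mD^{-1}u_j^*|\le\frac{m_\beta|u_{je}|}{d_1}+\frac{\bar m}{d_2}.$$

Unitarity gives $|u_{2e}|^2+|u_{3e}|^2=|u_{1\perp}|^2$. The triangle inequality in the index $j$, together with (A2), now yields

$$M_1\sum_{j=2,3}\frac{|h_j|^2}{M_j^2}\le\frac{r^2}{|m_{ee}|}\left(\frac{m_\beta\omega}{r^2}+\sqrt2\,\bar m\right)^2\le r^2\bar m\left[(1+\chi)\alpha^{3/2}+\sqrt{2\gamma}\right]^2 .$$

The last step uses $m_\beta\le\bar m$. Thus $|m_{CP}-m_{\rm op}|\le\Lambda$.

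**Main term.** The term $j=1$ may be added to the sum defining $m_{\rm op}$, because $(h_1^\dagger h_1)^2$ is real. With $h_1=M_1mx$ this gives

$$m_{\rm op}=\frac{{\rm Im}(h_1^\dagger m\,h_1^*)}{|h_1|^2}=-\frac{{\rm Im}(x^Tmm^*m\,x)}{|mx|^2}.$$

Let $k$ minimise (8), and define

$$B=mm^*m-m_k^2m=U\,{\rm diag}\big(m_i(m_i^2-m_k^2)\big)\,U^T,$$

$$Q(z)=(e+z)^TB(e+z),\qquad S(z)=(e+z)^Tm(e+z).$$

By (A1), $x_e^2S(z)=1/M_1$ is real and positive. Consequently

$$m_{\rm op}=-\frac{{\rm Im}\big[Q(z)\,S(z)^*/|S(z)|\big]}{|m(e+z)|^2}.\tag{A3}$$

At $z=0$ this is $m^{(0)}_{CP}$.

The weights $w_i=m_i|m_i^2-m_k^2|$ satisfy $\sum_iw_iP_i=\mu_*m_\beta^2$. They also satisfy $w_i\le\bar m\,m_{\rm atm}^2\le\bar m^2m_{\rm atm}$. Hence

$$\sum_iw_i|(U^Tz)_i|^2\le\chi^2m_\beta^2m_{\rm atm}.$$

The Cauchy–Schwarz inequality then gives

$$|Q(0)|\le\mu_*m_\beta^2,\qquad|Q(z)-Q(0)|\le m_\beta^2\left(2\chi\sqrt{\mu_*m_{\rm atm}}+\chi^2m_{\rm atm}\right).\tag{A4}$$

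The denominator of (A3) is controlled by

$$(1-\chi)m_\beta\le|m(e+z)|\le(1+\chi)m_\beta .\tag{A5}$$

Equations (A3)–(A5) and $|m_{CP}-m_{\rm op}|\le\Lambda$ prove (11).

Finally,

$$|S(z)-m_{ee}|\le2m_\beta\omega+\bar m\omega^2=\tfrac12\psi\,|m_{ee}|.$$

The unit complex numbers $S/|S|$ and $m_{ee}/|m_{ee}|$ therefore differ by at most $\psi$. Inserting this in (A3), with (A4) and (A5), proves (12). The lower bound on $M_1$ follows from $1/M_1=|x_e|^2|S|$ and $|x_e|\le1/d_1$. ∎

## Appendix B: Constants used in Sections 4 and 5

The right side of (11) increases with $\mu_*$, $\alpha$, $\gamma$ and $\bar m$. It is therefore enough to insert upper bounds for these quantities. We use $\bar m\le88$ meV throughout.

**IH.** Since $m_1/m_2\ge\sqrt{0.97}$,

$$|m_{ee}|\ge\big(0.675\sqrt{0.97}-0.325\big)\,m_2 .$$

This gives $\alpha\le\gamma\le2.95$.

**NH.** We use $|m_{ee}|\ge a_1-a_2-a_3$. The ratios $m_2/m_1$, $m_3/m_1$ and $m_\beta/m_1$ decrease with $m_1$, as does the second branch of (15). All the bounds may thus be evaluated at the lower end of each range of $m_1$.

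**Vanishing $\theta_{13}$.** For NH we use $|m_{ee}|\ge0.5$ meV when $m_1\le5.3$ meV. For larger $m_1$ we use $|m_{ee}|\ge a_1-a_2$, which exceeds 0.5 meV at $m_1=5.3$ meV, and the same monotonicity. For IH the values of $\alpha$ and $\gamma$ are smaller.

| Case | $r$ | $\mu_*$ | $\alpha$ | $\gamma$ | $\chi$ | $\kappa$ | $\Lambda$ | $\lvert m_{CP}\rvert$ |
|---|---|---|---|---|---|---|---|---|
| IH | $\lambda^4$ | 0.91 | 2.95 | 2.95 | 0.0002 | 0.0008 | 0.0002 | 0.92 |
| IH | $\lambda^2$ | 0.91 | 2.95 | 2.95 | 0.0245 | 0.095 | 2.63 | 4.0 |
| NH, $m_1\ge11$ | $\lambda^4$ | 15.78 | 6.9 | 25 | 0.0017 | 0.0048 | 0.012 | 16.0 |
| NH, $m_1\ge19$ | $\lambda^4$ | 7.79 | 6.9 | 25 | 0.0017 | 0.0048 | 0.012 | 7.9 |
| NH, $m_1\ge45$ | $\lambda^2$ | 2.26 | 3.06 | 4.49 | 0.0378 | 0.113 | 3.96 | 7.4 |
| $\theta_{13}=0$, $\lvert m_{ee}\rvert\ge0.5$ | $\lambda^4$ | 5.34 | 14.4 | 101 | 0.0067 | 0.021 | 0.38 | 6.1 |

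*Table 3. Upper bounds on the quantities in (11). Masses are in meV.*
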